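\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\Mb}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\U}[1]{\mathcal{U}_{#1}}
\newcommand{\dirr}{\delta_{\rm irr}}
\newcommand{\Dirr}{\Delta_{\rm irr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Eleven vector bundles and two moduli spaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\Mb{15,n}$ is of general type for $n\geq 6$ and that $\Mb{16,n}$ is of general type for $n\geq 4$. The proof uses effective divisors obtained by evaluating, at the marked points, the sections of the eleven rank two bundles with canonical determinant and nine sections on a general curve of genus $16$. In genus $15$ we apply the construction to a nodal curve and place one of the markings at the node.
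\end{abstract}

\maketitle

\section*{Introduction}

Fix a genus $g$ for which $\Mb{g}$ is uniruled. As points are added, $\Mb{g,n}$ eventually becomes of general type, and one would like to know where this happens. The first bounds are due to Logan \cite{L} and Farkas \cite{F1}. In a few low genera the change has been located exactly. For instance, Barros and Mullane \cite{BM} showed that in genus $10$ it passes through a space of Kodaira dimension zero, namely $\Mb{10,10}$.

The gap is widest in the two largest genera known to be uniruled. In genus $15$ the space is uniruled for $n\leq 2$ and was known to be of general type for $n\geq 10$; see the summary in \cite{AB}. In genus $16$ it is uniruled for $n=0$, by a recent theorem of Farkas and Verra \cite{FV}, and was known to be of general type for $n\geq 8$, cf.\ \cite{F1,K}. We lower both upper bounds by four, which settles eight of the fourteen cases in between.

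\begin{theorem}\label{thm15}
The moduli space $\Mb{15,n}$ is of general type for every $n\geq 6$.
\end{theorem}

\begin{theorem}\label{thm16}
The moduli space $\Mb{16,n}$ is of general type for every $n\geq 4$.
\end{theorem}

This falls short of locating the change in either genus: we do not prove that the bounds are sharp. The method also says nothing about $\Mb{17}$ and $\Mb{18}$.

Our starting point is the work of Farkas and Verra \cite{FV} and of Farkas \cite{F2}. A general curve of genus $16$ carries exactly eleven stable rank two bundles $E$ with canonical determinant and $h^0(E)=9$. Farkas computed the push-forward to moduli of the theta class $\theta$ of these bundles and the class of the branch divisor. The branch divisor has slope $550/84>13/2$, while the push-forward of $\theta$ has slope $473/73<13/2$. In \cite{F2}, following the genus $13$ argument of \cite{FJP}, the class $\theta$ is made effective on the Prym moduli space by twisting $E$ with a point of order two.

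Here we make $\theta$ effective by adding cotangent classes of marked points, and the problem is to add few enough of them. Each point imposes two conditions on $H^0(E)$ and nine is odd, so we use a determinant of size $18$. In genus $15$ we identify two of the marked points and evaluate at the resulting node, where the dualizing sheaf is trivialized by the residue. The non-vanishing of our determinants is deduced from Teixidor's Petri theorem \cite{T} and the Brill--Noether theorem.

Section~\ref{prelim} fixes notation and states the results of \cite{F2,FV} that we use. In Section~\ref{pencils} we use Lefschetz pencils, in the manner of Farkas and Popa \cite{FP}, to reduce the theorems to three numerical inequalities. Section~\ref{sections} studies the sections of the eleven bundles. Theorem~\ref{thm16} is proved in Section~\ref{genus16} and Theorem~\ref{thm15} in Section~\ref{genus15}.

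\section{Preliminaries}\label{prelim}

We work over $\mathbb{C}$, with rational divisor classes on moduli stacks. The classes $\lambda$, $\psi_j$, $\dirr$ and $\delta_{i:S}$ on $\Mb{g,n}$ have their usual meaning. Let
$$\omega_j=\psi_j-\sum_{S\ni j}\delta_{0:S}$$
be the pullback of the $\psi$-class of $\Mb{g,1}$ under the map that keeps only the $j$th point. It is nef. The symbol $\sum'$ denotes a sum over the boundary divisors $\Delta_{i:S}$ with $1\leq i\leq g/2$, each taken once. The canonical class of the coarse moduli space is
\begin{equation}\label{canonical}
K_{\Mb{g,n}}=13\lambda-2\dirr+\sum_{j}\omega_j+\sum_{|S|\geq2}(|S|-2)\delta_{0:S}-2\,{\sum}'\delta_{i:S}-\delta_{1:\varnothing}.
\end{equation}
For $g\geq4$ the space is of general type if and only if this class is big \cite{HM,L}.

Let $\U{g,n}$ be the smooth stack of irreducible stable curves of genus $g$ with $n$ smooth points, which are allowed to coincide. It carries the classes $\lambda,\dirr,\omega_j$ and the diagonals $\Delta_{jk}$. Contracting rational tails gives a proper birational morphism from an open substack of $\Mb{g,n}$ to $\U{g,n}$. The divisors in the complement of this open substack are those appearing in $\sum'$. The morphism maps $\Delta_{0:\{j,k\}}$ onto $\Delta_{jk}$ and contracts $\Delta_{0:S}$ for $|S|\geq3$. It pulls $\lambda,\dirr,\omega_j$ back to the classes of the same name.

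The following statement is our input. The count of bundles is \cite[Thm.~3]{FV}, the classes are in \cite[\S0.2, Thm.~5]{F2}, and the fact that $\mu$ is generically an isomorphism is \cite[Thm.~1.1]{T}.

\begin{theorem}[Farkas, Farkas--Verra, Teixidor]\label{input}
There is an open substack $\widetilde{\mathcal{M}}\subset\U{16,0}$, with complement of codimension at least two, and a proper morphism $\sigma:\cB\to\widetilde{\mathcal{M}}$ of generic degree $11$, whose points over a curve $X$ are rank two vector bundles $E$ on $X$ with $\det E\cong\omega_X$ and $h^0(E)=9$. Let $\cE$ be the universal bundle, whose determinant is the relative dualizing sheaf. Let $\cV$ be its direct image on $\cB$, and put $\theta=-2c_1(\cV)$. Then
\begin{equation}\label{theta}
\sigma_*\theta=473\lambda-73\dirr.
\end{equation}
The Mukai--Petri maps
$$\mu_E:\Sym^2H^0(E)\longrightarrow H^0(\Sym^2E)$$
form a morphism $\mu$ of vector bundles of rank $45$, which degenerates along the ramification divisor of $\sigma$. The push-forward $P$ of that divisor is the closure of a divisor on $\mathcal{M}_{16}$, and
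\begin{equation}\label{petri}
P=550\lambda-84\dirr.
\end{equation}
\end{theorem}

In the notation of \cite{F2} one has $\theta=\gamma_{16}-2\sigma^*\lambda$ and $\sigma_*\gamma_{16}=495\lambda-73\dirr$, which is \eqref{theta}. Every component of $\cB$ dominates $\widetilde{\mathcal{M}}$, because $\mu$ degenerates only along a divisor. After removing a further subset of codimension two we may therefore assume that $\sigma$ is finite. It is \'etale over the general point of $\Dirr$, since $P$ does not contain $\Dirr$.

\section{Lefschetz pencils and a numerical criterion}\label{pencils}

Throughout this section $g\in\{15,16\}$ and $n\leq6$. For $1\leq i\leq8$, the general curve of genus $i$ is a general member of a very ample linear system $|L|$ on one of the surfaces $Y$ below. This is classical for $i\leq7$, cf.\ \cite{AS}, and is due to Mukai \cite{M} for $i=8$.
$$
\begin{array}{c|l|l|c|c|c}
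i&Y&L&\dim|L|&l_i&d_i\\ \hline
1&\pp^2&\cO(3)&9&1&12\\
2&\pp^1\times\pp^1&\cO(2,3)&11&2&20\\
3&\pp^2&\cO(4)&14&3&27\\
4&\pp^1\times\pp^1&\cO(3,3)&15&4&34\\
5&\text{quartic del Pezzo surface}&-2K_Y&12&5&40\\
6&\text{quintic del Pezzo surface}&-2K_Y&15&6&47\\
7&\pp^2\text{ blown up at eight points}&7H-2\sum E_k&11&7&52\\
8&K3\text{ surface of genus }8&\text{the polarization}&8&9&66
\end{array}
$$
A general pencil in $|L|$ is a Lefschetz pencil. Its vanishing cycles are conjugate up to sign and span the first homology of a smooth member, so none of them is separating. All members are therefore irreducible. The degrees of $\lambda$ and $\dirr$ on the pencil are
$$l_i=\chi(\cO_Y)+i-1,\qquad d_i=\chi_{\rm top}(Y)+L^2+4(i-1).$$
In every row $2d_i-13l_i\geq11$.

\begin{lemma}\label{boundary}
Let $D$ be an effective divisor on $\U{g,n}$ of class $a\lambda-b\dirr+\sum c_j\omega_j$. Write the class of the closure of its pullback to $\Mb{g,n}$ as
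$$\overline{D}=a\lambda-b\dirr+\sum c_j\omega_j-{\sum}'b_{i:S}\delta_{i:S}.$$
Then $b_{i:S}\geq d_ib-l_ia-\sum_{j\in S}c_j$.
\end{lemma}

\begin{proof}
We have $|S|+1\leq7\leq\dim|L|-1$. So a general curve of genus $i$ with $|S|+1$ general points belongs to a general pencil having these points among its base points. Label $|S|$ of them by $S$. At the remaining one attach a fixed general curve of genus $g-i$ carrying the other markings. The resulting curves $R$ cover $\Delta_{i:S}$ and satisfy
$$R\cdot\lambda=l_i,\qquad R\cdot\dirr=d_i,\qquad R\cdot\delta_{i:S}=-1,\qquad R\cdot\omega_j=1\ \text{ for }j\in S.$$
The other classes $\omega_j$ and the other boundary classes have degree zero on $R$. Since $\Delta_{i:S}$ is not a component of $\overline D$, we have $R\cdot\overline D\geq0$.
\end{proof}

\begin{proposition}\label{criterion}
Let $1\leq n\leq 6$. Suppose that $\U{g,n}$ carries an effective divisor of class
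$$a\lambda-b\dirr+\sum_j c_j\omega_j+\sum_{j<k}e_{jk}\Delta_{jk},$$
where
$$0<2a<13b,\qquad 2\sum c_j<nb,\qquad \sum e_{jk}\leq0.$$
Then $\Mb{g,m}$ is of general type for every $m\geq n$.
\end{proposition}

\begin{proof}
Average over the symmetric group, add a non-negative multiple of $\sum\Delta_{jk}$, and rescale. This gives an effective $\mathbb{Q}$-divisor $D$ of class $a'\lambda-2\dirr+c\sum\omega_j$ with $a'<13$ and $c<1$. By Lemma~\ref{boundary}, every coefficient $b_{i:S}$ of $\overline D$ is at least $11-6=5$. By \eqref{canonical},
$$K_{\Mb{g,n}}=\overline D+(13-a')\lambda+(1-c)\sum\omega_j+(\text{effective boundary}).$$
The class $\lambda$ is big on $\Mb{g}$. The class $\sum\omega_j$ is nef and relatively ample on the $n$-fold fibre product of the universal curve, to which $\Mb{g,n}$ maps birationally. Any positive combination of the two is therefore big, and so is $K_{\Mb{g,n}}$. Finally, being of general type is preserved when a marked point is added \cite{L}.
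\end{proof}

\section{Sections of the eleven bundles}\label{sections}

In this section $X$ is either a general smooth curve of genus $16$ or a general point of $\Dirr$. We fix $E\in\sigma^{-1}([X])$ and put $V=H^0(E)$. By Theorem~\ref{input}, $\mu_E$ is an isomorphism. Let $\nu:C\to X$ be the normalization. In the nodal case $x,y\in C$ denote the points over the node $o$.

For a torsion-free sheaf $A$ of rank one on $X$ we set $\deg A=\chi(A)+15$. Every such sheaf satisfies
\begin{equation}\label{BN}
h^0(A)\,h^1(A)\leq16.
\end{equation}
Indeed, by \cite{GH} this holds for line bundles on a general rational $16$-nodal curve and on its partial normalizations, hence for all rank one torsion-free sheaves on that curve. The condition is open among irreducible stable curves, because the compactified Jacobian is proper.

\begin{lemma}\label{subsheaf}
Every rank one subsheaf $A\subset E$ has $h^0(A)\leq2$ and $\deg A\leq10$.
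\end{lemma}

\begin{proof}
We may assume that $A$ is saturated. The skew form $E\otimes E\to\omega_X$ then identifies $E/A$ with $\mathcal{H}om(A,\omega_X)$. Put $t=h^0(A)$ and $u=h^1(A)=h^0(E/A)$. Then $t+u\geq9$, and so
$$\deg A=15+t-u\leq6+2t.$$
By \eqref{BN}, either $t\leq2$ or $u\leq2$. In the first case we are done.

Suppose that $u\leq2$, so that $t\geq7$ and $\deg A\geq20$. The image $A^2$ of $A\otimes A$ in $\Sym^2E$ has degree $2\deg A$ if $A$ is invertible, and $2\deg A-1$ otherwise. In particular it is non-special. As $\mu_E$ embeds $\Sym^2H^0(A)$ in $H^0(A^2)$, we get
$$\binom{t+1}{2}\leq2\deg A-15\leq4t-3.$$
This forces $t\leq6$, a contradiction.
\end{proof}

\begin{lemma}\label{points}
Let $W\subset V$ be a subspace. Assume either that $\dim W\geq3$, or that $\dim W=2$ and $W$ vanishes along a divisor $Z$ of degree two in the smooth locus of $X$. Then $W\to E|_p$ is surjective for general $p\in X$.
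\end{lemma}

\begin{proof}
Otherwise $W\subset H^0(A)$ for a rank one subsheaf $A\subset E$. By Lemma~\ref{subsheaf} we are in the second case. Then $A(-Z)$ has two sections and degree at most $8$. Hence $h^1(A(-Z))\geq9$, contradicting \eqref{BN}.
\end{proof}

\begin{lemma}\label{jets}
Let $Z\subset X$ be the length two subscheme $\nu(2q)$, for any point $q\in C$. Then $V\to E|_Z$ is surjective.
\end{lemma}

\begin{proof}
We first show that $H^1(\Sym^2E\otimes\mathcal{I}_Z)=0$. This space is dual to $\Hom(\mathcal{I}_Z,\mathcal{E}nd_0E)$. The sheaf $\mathcal{H}om(\mathcal{I}_Z,\cO_X)$ is $\cO_X(2q)$ if $\nu(q)$ is a smooth point, and $\nu_*\cO_C(q)$ if $\nu(q)=o$. A non-zero element would thus give a non-zero traceless map
$$\varphi:\nu^*E\longrightarrow\nu^*E(2q).$$
The curve $C$ is general of genus $15$ or $16$, so $h^0(\cO_C(4q))=1$ and $\det\varphi=-c^2$ for a constant $c$, possibly zero.

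Let $A_\pm=\ker(\varphi\mp c)$. These are line subbundles of $\nu^*E$. By Cayley--Hamilton, $\varphi-c$ induces a non-zero map $\nu^*E/A_+\to A_-(2q)$. Since $\deg\nu^*E=30$, we have $\deg A_++\deg A_-\geq28$. So one of the two, say $A$, has degree at least $14$. In the smooth case this contradicts Lemma~\ref{subsheaf}. In the nodal case so does the subsheaf $\nu_*(A(-x-y))\subset E$, which has degree at least $13$.

Since $\mu_E$ is surjective, $\Sym^2V$ now surjects onto the six-dimensional space $\Sym^2E|_Z$. Suppose that the image $V'$ of $V$ in the four-dimensional space $E|_Z$ is a proper subspace. Then $\dim V'=3$ and $\Sym^2V'\to\Sym^2E|_Z$ is bijective. But $V'$ contains a non-zero vector of the plane $\mathfrak{m}E|_Z$, where $\mathfrak m$ is the maximal ideal of $\cO_Z$. The square of that vector maps to zero, a contradiction.
\end{proof}

We now describe the determinant that we shall use. Over a base mapping to $\cB$, suppose given maps of vector bundles
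$$\cV\longrightarrow G_k\longrightarrow G,\qquad k=1,2,3,$$
where $G_k$ has rank $8$, $G$ has rank $6$, the second arrow is surjective, and the composition does not depend on $k$. They induce a map of bundles of rank $18$,
\begin{equation}\label{Phi}
\Phi:\ker\bigl(\cV^{\oplus3}\xrightarrow{\ \rm sum\ }\cV\bigr)\longrightarrow\ker\bigl(G_1\oplus G_2\oplus G_3\xrightarrow{\ \rm sum\ }G\bigr).
\end{equation}
Its determinant is a section of a line bundle of class
\begin{equation}\label{classPhi}
\theta+c_1(G_1)+c_1(G_2)+c_1(G_3)-c_1(G).
\end{equation}

\begin{lemma}\label{nonvanishing}
Consider \eqref{Phi} for the single bundle $E$. Assume that $W=\ker(V\to G)$ has dimension three and vanishes along a divisor of degree two in the smooth locus of $X$, and that $\ker(V\to G_1)$ is a line. Take $G_2=G\oplus E|_p$ and $G_3=G\oplus E|_{p'}$ for general points $p,p'\in X$. Then $\Phi$ is an isomorphism.
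\end{lemma}

\begin{proof}
Put $N_k=\ker(V\to G_k)\subset W$. The map $\Phi$ is injective exactly when the sum $N_1+N_2+N_3$ is direct. By Lemma~\ref{points}, $N_2$ and $N_3$ are lines. A generator of $N_1$ does not vanish at $p$, so $N_1+N_2$ is a plane. By Lemma~\ref{points} again, this plane injects into $E|_{p'}$. Hence it does not contain $N_3$.
\end{proof}

\section{$\Mb{16,4}$ is of general type}\label{genus16}

On $\cB\times_{\U{16,0}}\U{16,n}$, let $J^m_j$ be the bundle of rank $2m$ with fibre $E|_{mp_j}$. It receives an evaluation map from $\cV$. It is filtered by the bundles $(E\otimes\omega_X^{k})|_{p_j}$ for $0\leq k<m$, so
\begin{equation}\label{classJ}
c_1(J^m_j)=m^2\omega_j.
\end{equation}

\begin{proposition}\label{divisor16}
There is an effective divisor on $\U{16,4}$ of class $473\lambda-73\dirr+\sum c_j\omega_j$ with $\sum c_j\leq187$.
\end{proposition}

\begin{proof}
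Let $\cB'$ be a component of the normalization of $\cB$. We show that some class $\theta+\sum w_j\omega_j$ with $\sum w_j\leq17$ is effective on $\cB'\times_{\U{16,0}}\U{16,4}$. Summing over the components and pushing forward then gives the result, by \eqref{theta} and $187=11\cdot17$. Subsets of codimension two play no role and will be discarded.

Let $r$ be the generic rank of $\cV\to J^3$ on the universal curve over $\cB'$. By Lemma~\ref{jets}, $r\geq4$. Suppose that $r=4$. On a general curve, the five-dimensional space $H^0(E(-2p))$ would then equal $H^0(E(-3p))$ for general $p$. It would be preserved by differentiation with respect to $p$, hence independent of $p$, and its elements would vanish identically. So $r=6$ or $r=5$.

\medskip
\emph{The case $r=6$.} In \eqref{Phi} take
$$G=J^2_1\oplus J^1_2,\qquad G_1=J^3_1\oplus J^1_2,\qquad G_2=G\oplus J^1_3,\qquad G_3=G\oplus J^1_4.$$
At a general point, $h^0(E(-2p_1))=5$ and $h^0(E(-3p_1))=3$. By Lemma~\ref{points}, the point $p_2$ lowers each of these numbers by two. Lemma~\ref{nonvanishing} now shows that $\det\Phi$ is not identically zero. By \eqref{classPhi} and \eqref{classJ}, its divisor has class
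$$\theta+13\omega_1+2\omega_2+\omega_3+\omega_4.$$

\medskip
\emph{The case $r=5$.} Let $\cJ\subset J^3$ be the saturation of the image of $\cV$. Its intersection with $\ker(J^3\to J^2)=\cE\otimes\omega^2$ has the form $\cA\otimes\omega^2$ for a line subbundle $\cA\subset\cE$. Put $\alpha=c_1(\cA)$. The quotient $\cJ/(\cA\otimes\omega^2)$ is a subsheaf of full rank in $J^2$, so $6\omega+\alpha-c_1(\cJ)$ is effective.

Using a subscript for the marked point at which a bundle is evaluated, consider the two maps of rank nine bundles
$$\cV\longrightarrow\cJ_1\oplus J^1_2\oplus J^1_3,\qquad\qquad\cV\longrightarrow(\cE/\cA)_1\oplus J^2_2\oplus J^1_3\oplus J^1_4.$$
The first is generically injective, because $h^0(E(-3p_1))=4$ and Lemma~\ref{points} applies to $p_2$ and then to $p_3$.

For the second, Lemmas~\ref{jets} and~\ref{points} show that $H^0(E(-2p_2-p_3-p_4))$ is spanned by one section $s$. The restriction $A$ of $\cA$ to the curve has at most two independent sections, by Lemma~\ref{subsheaf}. Since $s$ vanishes at three general points, it is not a section of $A$. Its image in $(E/A)|_{p_1}$ is therefore non-zero for general $p_1$, and the second map is generically injective too.

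Taking determinants, we find that the classes
$$\tfrac12\theta+6\omega_1+\alpha_1+\omega_2+\omega_3\qquad\text{and}\qquad\tfrac12\theta+\omega_1-\alpha_1+4\omega_2+\omega_3+\omega_4$$
are effective. Their sum is $\theta+7\omega_1+5\omega_2+2\omega_3+\omega_4$, for which $\sum w_j=15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm16}]
Add the pullback of $P$ to three times the divisor of Proposition~\ref{divisor16}. By \eqref{petri}, the result has
$$a=1969,\qquad b=303,\qquad \sum c_j\leq561,\qquad e_{jk}=0.$$
We have $2a=3938<3939=13b$ and $2\sum c_j\leq1122<1212=4b$. So Proposition~\ref{criterion} applies.
\end{proof}

\section{$\Mb{15,6}$ is of general type}\label{genus15}

We start from a divisor in genus $16$ with six markings, labelled $0,\dots,5$. We then move $p_0$ to the node of a nodal curve and let $p_5$ approach it along one branch.

In \eqref{Phi} take
\begin{equation}\label{data}
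G=J^1_0\oplus J^1_1\oplus J^1_2,\qquad G_1=G\oplus J^1_5,\qquad G_2=G\oplus J^1_3,\qquad G_3=G\oplus J^1_4.
\end{equation}
By Lemmas~\ref{points} and~\ref{nonvanishing}, $\det\Phi$ is not identically zero over any component of $\cB$. Pushing its divisor forward gives an effective divisor on $\U{16,6}$ of class
$$D=473\lambda-73\dirr+\sum_{j=0}^5m_j\omega_j,\qquad(m_0,\dots,m_5)=(22,22,22,11,11,11).$$
Let $\overline D\subset\Mb{16,6}$ be as in Lemma~\ref{boundary}. That lemma gives
\begin{equation}\label{b1}
b_{1:\{0\}}\geq12\cdot73-473-22=381.
\end{equation}

The bundles in \eqref{data} involve only fibres of $\cE$, so $\Phi$ remains defined when a marked point lies at the node. Over a neighbourhood of a general $[X]\in\Dirr$ the map $\sigma$ is \'etale, and the locus in $\Mb{16,6}$ where a marking maps to the node has codimension two. Over this neighbourhood, $\overline D$ is therefore cut out by the product of the eleven determinants.

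Consider the map
$$\xi:\Mb{15,\{x,y,1,\dots,5\}}\longrightarrow\Mb{16,6}$$
which attaches at $x$ and $y$ a smooth rational curve carrying the marking $p_0$.

\begin{lemma}\label{order}
The image of $\xi$ is not contained in $\overline D$. The effective divisor $\xi^*\overline D$ has multiplicity exactly $22$ along $\Delta_{0:\{x,5\}}$.
\end{lemma}

\begin{proof}
Fix a general $(C,x,y,p_1,\dots,p_4)$ and put $X=C/(x\sim y)$. The marking $p_0$ maps to the node $o$ of $X$. Let $p_5$ vary near $x$, with local coordinate $z$ centred at $x$. This arc is transverse to $\Delta_{0:\{x,5\}}$ at a general point. It suffices to show that $\det\Phi$ vanishes to order exactly two at $z=0$ for each of the eleven bundles $E$ on $X$.

Trivialize $\nu^*E$ near $x$. The evaluation maps on $V$ satisfy
$${\rm ev}_{p_5}={\rm ev}_o+z\cdot{\rm ev}',$$
where ${\rm ev}':V\to\mathbb{C}^2$ is regular in $z$. At $z=0$, the pair $({\rm ev}_o,{\rm ev}')$ is the restriction to $Z=\nu(2x)$. Define $\Phi'$ in the same way as $\Phi$, with ${\rm ev}'$ in place of ${\rm ev}_{p_5}$. The two maps $V\to G_1$ differ by an endomorphism of $G_1$ which induces the identity on $G$ and multiplication by $z$ on the rank two kernel of $G_1\to G$. Hence $\det\Phi=z^2\det\Phi'$.

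By Lemma~\ref{jets}, the sections vanishing at $o$ form a space of dimension $7$, and those vanishing on $Z$ form a space of dimension $5$. By Lemma~\ref{points}, the points $p_1,p_2$ cut these spaces down to dimensions $3$ and $1$. These are the hypotheses of Lemma~\ref{nonvanishing} for $\Phi'$ at $z=0$, so $\det\Phi'$ does not vanish there.
\end{proof}

\begin{proposition}\label{divisor15}
There is an effective divisor on $\U{15,6}$ of class
$$473\lambda-73\dirr+\sum c_j\omega_j+\sum e_{jk}\Delta_{jk},\qquad\text{with}\quad\sum c_j=234\quad\text{and}\quad\sum e_{jk}\leq-92.$$
\end{proposition}

\begin{proof}
The divisor $\xi^*\overline D$ induces an effective divisor on $\U{15,7}$, where $\psi_j=\omega_j+\sum_{k\neq j}\Delta_{jk}$. The pullback formulas for gluing maps \cite[Ch.~XVII]{ACG} give the following on $\U{15,7}$:
\begin{gather*}
\xi^*\lambda=\lambda,\qquad\xi^*\omega_0=0,\qquad\xi^*\omega_j=\omega_j+\Delta_{xj}+\Delta_{yj}\quad(1\leq j\leq5),\qquad\xi^*\delta_{1:\{0\}}=\Delta_{xy},\\
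\xi^*\dirr=\dirr-\psi_x-\psi_y+\sum_{j=1}^5(\Delta_{xj}+\Delta_{yj})=\dirr-\omega_x-\omega_y-2\Delta_{xy}.
\end{gather*}
The other classes occurring in $\sum'$ pull back to zero on $\U{15,7}$. The induced divisor thus has class
$$473\lambda-73\dirr+73(\omega_x+\omega_y)+\sum_{j=1}^5m_j(\omega_j+\Delta_{xj}+\Delta_{yj})-\beta\Delta_{xy},$$
where $\beta=b_{1:\{0\}}-146\geq235$ by \eqref{b1}.

Subtract $22\Delta_{x5}$. By Lemma~\ref{order}, what remains is effective and does not contain $\Delta_{x5}$, so it restricts to an effective divisor on $\Delta_{x5}\cong\U{15,6}$. Under this restriction $\omega_5$ becomes $\omega_x$, the class $\Delta_{x5}$ becomes $-\omega_x$, and $\Delta_{y5}$ becomes $\Delta_{xy}$. We obtain the class
$$473\lambda-73\dirr+95\omega_x+73\omega_y+\sum_{j=1}^4m_j(\omega_j+\Delta_{xj}+\Delta_{yj})-(\beta-11)\Delta_{xy}.$$
Since $m_1+\dots+m_4=66$, we have $\sum c_j=168+66=234$ and $\sum e_{jk}\leq132-224=-92$.
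\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm15}]
By Lemma~\ref{boundary}, the closure $\overline P\subset\Mb{16}$ has $b_1\geq12\cdot84-550=458$. It does not contain $\Dirr$. Its pullback under the gluing map $\Mb{15,2}\to\Mb{16}$ is therefore effective, and induces on $\U{15,6}$ an effective divisor of class
$$550\lambda-84\dirr+84(\omega_x+\omega_y)-(b_1-168)\Delta_{xy}.$$
Add to it three times the divisor of Proposition~\ref{divisor15}. The result has
$$a=1969,\qquad b=303,\qquad\sum c_j=870,\qquad\sum e_{jk}<0.$$
As before $2a<13b$, and $2\sum c_j=1740<1818=6b$. Proposition~\ref{criterion} completes the proof.
\end{proof}

\end{document}
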